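\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{claimA}{Claim 1}
\newtheorem*{claimB}{Claim 2}
\newtheorem*{claimC}{Claim 3}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\jul}{\mathcal J}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Absence of tangents and corners]{Absence of tangents and corners\\ for Julia sets and basins of rational maps}
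\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fatou and Brolin proved that the boundary of a simply connected attracting basin
is either round or has no tangent at any point, provided that the critical orbits
stay away from it. We remove this hypothesis. Unless the Julia set lies in a
circle, an attracting basin of a rational map has no corner of any positive
opening, and in particular none of opening $\pi$, at any boundary point.

We also show that a Julia set which does not lie in a circle has tangents at only
countably many points, if the map is a polynomial or has no parabolic cycles. The
main step is that the vertex of any sector contained in an attracting basin is a
conical point.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational map of degree at least two, with Julia set $\jul$. If $\jul$
does not lie in a circle on the Riemann sphere, one expects it to be irregular at
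essentially every point. The question of where $\jul$ can have a tangent goes back
to Fatou \cite{fa}. He showed that a Julia set which is a Jordan curve, but not a
circle, fails to have a tangent on a dense set. Much more is true under a
hyperbolicity assumption: if the critical orbits stay away from the boundary of a
simply connected attracting basin, then this boundary is round or has a tangent at
\emph{no} point (\cite{fa}, \cite[\S9]{br}).

Without such an assumption, the known results are of two kinds. Those of the first
kind use repelling cycles. Dinh \cite{di} studied the tangent cone at a repelling
point. Bergweiler and Eremenko \cite{be} and Eremenko and van Strien \cite{evs}
proved that $\jul$ lies in a circle as soon as a relatively open part of it lies in
a smooth curve. Those of the second kind concern harmonic measure, length and
dimension, and so describe typical points; see Przytycki, Urba\'nski and Zdunik
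\cite{puz,zd}, Hamilton \cite{ham} and the recent dimension dichotomy of Gao and Xu
\cite{gx}. Neither kind rules out a tangent at a given point whose orbit comes very
close to recurrent critical points. To our knowledge, it has remained open whether
the pointwise statement holds in general. This is the problem considered here.

A \emph{sector} is a set $S=\{re^{i\theta}:r>0,\ \theta_1<\theta<\theta_2\}$, with
opening $\theta_2-\theta_1\in(0,2\pi]$. A domain $U$ \emph{contains a sector at}
$x\in\partial U$ if $x+z\in U$ for all small $z$ in some sector. It has a
\emph{corner} at $x$ if there is a sector $S$ such that
\begin{itemize}
\item[(C1)] each compact subset of $S$ lies in $(U-x)/r$ for all small $r>0$;
\item[(C2)] $\dist(x+z,\partial U)=o(|z|)$ as $z\to0$ in $\partial S$.
\end{itemize}
A corner of opening $\pi$ is thus a tangent with $U$ on one side.

By Sullivan's theorem, every Fatou component is eventually periodic. We call it
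\emph{attracting}, \emph{parabolic} or \emph{rotational} according to the periodic
component onto which it is eventually mapped. A parabolic component is \emph{tame}
if this periodic component is simply connected and has locally connected boundary.

\begin{thm}\label{thm:corner}
Suppose that $\jul$ is not contained in a circle.
\begin{itemize}
\item[(a)] An attracting Fatou component has no corners.
\item[(b)] A tame parabolic component can have corners only at iterated preimages
of parabolic periodic points.
\end{itemize}
\end{thm}

Part (a) holds for every rational map. The component may be infinitely connected,
and its boundary need not be locally connected. If a conformal map of the disk is
isogonal at a boundary point, then its image has a corner of opening $\pi$, by a
theorem of Ostrowski \cite[\S V.5]{gm}. So we obtain the following.

\begin{cor}
Suppose that $\jul$ is not contained in a circle, and let $U$ be a simply connected
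attracting component. Then a Riemann map $\D\to U$ is isogonal at no point of the
unit circle. In particular, it nowhere has a finite non-zero angular derivative. If
$\partial U$ is a Jordan curve, then it has two opposite half-tangents at no point.
\end{cor}

\medskip

We now turn to the Julia set itself. For $x\in\jul$, let $\Dir(x)$ be the set of
limit points of $(z-x)/|z-x|$ as $z\to x$ in $\jul\setminus\{x\}$. We say that
$\jul$ has a \emph{tangent} at $x$ if $\Dir(x)\subset\{v,-v\}$ for some $v$. This
includes the case of a \emph{cusp}, where $\Dir(x)$ is a single point.

\begin{thm}\label{thm:tangent}
Suppose that $\jul$ is not contained in a circle and that all parabolic components,
if there are any, are tame. If $\jul$ has a tangent at $x$, then some iterate
$f^n(x)$ is
\begin{itemize}
\item[(a)] a parabolic periodic point, or
\item[(b)] a cusp of $\jul$ on the boundary of a Siegel disk or Herman ring.
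\end{itemize}
In particular, $\jul$ has tangents at no more than countably many points.
\end{thm}

\begin{rem}
The tameness hypothesis holds for all polynomials, by a theorem of Roesch and Yin
\cite{ry}. It also holds whenever $\jul$ is connected and locally connected. We do
not know how to remove it, nor whether case (b) ever occurs.
\end{rem}

\begin{rem}
Case (a) does occur. At a parabolic point with $\nu$ attracting petals, $\Dir$
consists of the $\nu$ repelling directions. So, if there are no rotation domains,
Theorem \ref{thm:tangent} gives a complete description: $\jul$ has a tangent at $x$
if and only if some $f^n(x)$ is a parabolic periodic point with $\nu$ petals and
$\nu\cdot\deg_x f^n\le2$. For example, this settles the question for all Julia sets
that are Jordan curves.
\end{rem}

At a \emph{conical} point (Definition \ref{dfn:conical}), the iterates magnify small
disks to a definite size, and an infinitesimal structure becomes an analytic one in
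the limit. This technique is familiar from the study of invariant line fields; see
McMullen \cite{mcm}, Martin and Mayer \cite{mm} and Mayer and Rempe \cite{mr}. We
apply it to tangents and corners in Section \ref{sec:blowup}. In general, however,
not every point of $\jul$ is conical, and we need the following new criterion.

\begin{thm}\label{thm:sector}
Suppose that a Fatou component $U$ contains a sector at $x\in\partial U$. Then $x$
is conical in each of the following cases:
\begin{itemize}
\item[(a)] $U$ is attracting;
\item[(b)] $U$ is a tame parabolic component and $x$ is not an iterated preimage of
a parabolic periodic point.
\end{itemize}
\end{thm}

The reason is that, around a non-conical point, the $n$-th iterate keeps a disk of
radius $e^{-o(n)}$ small. A sector in a basin is expanded too quickly for this.
Rotation domains provide no expansion, and are treated by a length--area argument in
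Section \ref{sec:rotation}.

\section{Conical points and stable radii}

All our statements concern maps with non-empty Fatou set. We choose coordinates in
which $\infty$ belongs to the Fatou set, so that $\jul$ is a compact subset of $\C$.
We write $x_n=f^n(x)$, and $D(x,r)$ for Euclidean disks. The letters $c$ and $C$
denote positive constants that may change from line to line. For standard facts on
rational maps we refer to \cite{mi}.

\begin{dfn}\label{dfn:conical}
A point $x\in\jul$ is \emph{conical} if there are $n_j\to\infty$ and $r_j\to0$ such
that the maps
\begin{equation}\label{eq:zoom}
\phi_j(z)=f^{n_j}(x+r_jz)
\end{equation}
converge locally uniformly on $\D$ to a non-constant holomorphic map $\phi$.
\end{dfn}

This is the branched version of the notion, as in \cite{mm} and \cite[\S3]{mr}; see
also \cite{lm,hai}. It does not depend on the choice of coordinates.

\begin{lem}\label{lem:iterate}
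If $f^l(x)$ is conical for $f^m$, then $x$ is conical for $f$.
\end{lem}

\begin{proof}
Write $f^l(x+z)=x_l+bz^k+O(z^{k+1})$ with $b\ne0$. Let $r_j$ be the radii in
\eqref{eq:zoom} for the point $x_l$, and define $s_j>0$ by $|b|s_j^k=r_j/2$. Then
$(f^l(x+s_jz)-x_l)/r_j\to bz^k/(2|b|)$ uniformly on $\D$. Composing with the
rescaled iterates at $x_l$ gives a non-constant limit.
\end{proof}

Fix $0<\delta<\frac12\diam\jul$ such that $f$ has no poles within distance $2\delta$
of $\jul$. We are free to decrease $\delta$. For $x\in\jul$, put
\[
M_n(r)=\sup_{|z-x|<r}|f^n(z)-x_n|,
\]
and define the \emph{stable radius} $R_n$ by $M_n(R_n)=\delta$. The $n$-th image of
any neighborhood of $x$ covers $\jul$ for all large $n$, so $R_n\to0$. By the three
circles theorem, $\log M_n(r)$ is a convex function of $\log r$ where it is finite.

\begin{lem}\label{lem:stable}
Suppose that $x\in\jul$ is not conical. Then
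\begin{itemize}
\item[(a)] $M_n(\theta R_n)\to0$ for every $\theta\in(0,1)$;
\item[(b)] $\liminf R_{n+1}/R_n\ge1$, and hence $\log(1/R_n)=o(n)$.
\end{itemize}
\end{lem}

\begin{proof}
The maps $z\mapsto f^n(x+R_nz)$ are uniformly bounded on $\D$. As $x$ is not conical,
all their limit functions are constant, which is (a). Let $L$ bound $|f'|$ on the
$\delta$-neighborhood of $\jul$. Then
$M_{n+1}(\theta R_n)\le LM_n(\theta R_n)<\delta$ for large $n$. Thus
$R_{n+1}>\theta R_n$, and (b) follows because $\theta<1$ was arbitrary.
\end{proof}

Related links between conical points and Lyapunov exponents, for univalent
pullbacks, can be found in \cite{gpr}.

\section{Tangents and corners at conical points}\label{sec:blowup}

We use two known rigidity statements. The first is \cite[Theorem 2]{be}; see also
\cite{evs}.

\begin{fact}\label{fact:smooth}
If a non-empty relatively open subset of $\jul$ is contained in a smooth curve, then
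$\jul$ is contained in a circle.
\end{fact}

The second is essentially due to Brolin \cite[Lemma 9.1]{br} for attracting basins,
and is proved in this form in \cite[Lemma 7.1]{gx}.

\begin{fact}\label{fact:arc}
Let $V$ be an invariant, simply connected, attracting or parabolic Fatou component.
If a Riemann map $\D\to V$ extends meromorphically across an arc of the unit circle,
then $\jul$ is a circle or an arc of a circle.
\end{fact}

We also need a form of the Schwarz lemma. Let $V$ be the immediate basin of an
attracting fixed point $a$ with multiplier $\lambda$. Let $\pi:\D\to V$ be a
universal covering with $\pi(0)=a$, and let $F:\D\to\D$ be the lift of $f$ that fixes
$0$. The Schwarz--Pick lemma, applied to $F(\zeta)/\zeta$, gives
$|F(\zeta)|\le r(r+|\lambda|)/(1+|\lambda|r)$ for $|\zeta|=r$. Hence
$|F(\zeta)|\le|\zeta|$, and
\begin{equation}\label{eq:schwarz}
1-|F(\zeta)|\ge\kappa\,(1-|\zeta|)\quad\text{for }|\zeta|\ge\tfrac12,
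\qquad\text{where }\kappa=\frac{3}{2+|\lambda|}>1 .
\end{equation}

\begin{prop}\label{prop:blowup}
Let $x$ be a conical point. Suppose that
\begin{itemize}
\item[(a)] $\jul$ has a tangent at $x$, or
\item[(b)] an attracting or tame parabolic component $U$ has a corner at $x$.
\end{itemize}
Then $\jul$ is contained in a circle.
\end{prop}

\begin{proof}
Let $\phi_j\to\phi$ be as in \eqref{eq:zoom}.

(a) Suppose that $\Dir(x)\subset\{v,-v\}$, and let $z\ne0$ be a point with
$\phi(z)\in\jul$. By Hurwitz's theorem, there are $z_j\to z$ with
$\phi_j(z_j)=\phi(z)$. Then $x+r_jz_j\in\jul$, so $z/|z|\in\Dir(x)$. Thus
$\phi^{-1}(\jul)\subset\R v$. Since $\phi(0)\in\jul$ and $\jul$ is perfect,
$\phi^{-1}(\jul)$ contains a non-critical point of $\phi$. Near its image, $\jul$
lies in an analytic arc, and Fact \ref{fact:smooth} applies.

(b) After passing to a subsequence, $f^{n_j}(U)$ is always the same periodic
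component $V$. Let $S$ be the sector of the corner. By (C1) and Hurwitz's theorem,
$\phi(S\cap\D)\subset V$. By (C2) and $f^{n_j}(\partial U)\subset\partial V$, we have
$\phi(\partial S\cap\D)\subset\partial V$. Restrict $\phi$ to a small disk centered
at a non-critical point of $\partial S\setminus\{0\}$. This yields an injective
holomorphic map $h:\D\to\Ch$ such that
\[
h(\D^+)\subset V\qquad\text{and}\qquad h((-1,1))\subset\partial V,
\]
where $\D^+$ is the upper half-disk. From now on we replace $f$ by an iterate that
fixes $V$.

Let $\pi:\D\to V$ be a universal covering, and let $H:\D^+\to\D$ be a lift of $h$.
Then $|H(z)|\to1$ as $z$ approaches $(-1,1)$. By the reflection principle, $H$
extends holomorphically across this interval, with non-zero derivative there. So
$\pi=h\circ H^{-1}$ extends meromorphically across an arc. If $V$ is simply
connected, we are done by Fact \ref{fact:arc}.

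It remains to show that $V$ is simply connected when it is attracting. Take $\pi$
and $F$ as in \eqref{eq:schwarz}. The map $H_n=F^n\circ H$ is a lift of
$f^n\circ h$, so it extends across $(-1,1)$ in the same way. For $t\in(-1,1)$,
\[
|H_n'(t)|=\lim_{y\downarrow0}\frac{1-|H_n(t+iy)|}{y}\ge\kappa^n|H'(t)|>0 .
\]
For large $n$, therefore, $H_n$ maps $(-1,1)$ onto the whole unit circle. Using local
inverses in $\pi=f^n\circ h\circ H_n^{-1}$, we extend $\pi$ meromorphically to a
neighborhood of $\overline\D$. So $\pi$ has finite fibers. A finite group of
automorphisms acting freely on $\D$ is trivial, and hence $\pi$ is injective.
\end{proof}

\section{The case of basins: proof of Theorems \ref{thm:corner} and \ref{thm:sector}}

Theorem \ref{thm:corner} follows from Theorem \ref{thm:sector} and Proposition
\ref{prop:blowup}(b), since a domain contains a sector at each of its corners.

We prove Theorem \ref{thm:sector}. If $U$ contains a sector at $x$, then $f^l(U)$
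contains a sector at $f^l(x)$. By Lemma \ref{lem:iterate}, we may therefore assume
that $U$ is invariant. Let $z(t)=x+e^{-t}v$, for $t\ge t_0$, be the axis of the
sector, with $|v|=1$. As $D(z(t),ce^{-t})\subset U$, the hyperbolic distance in $U$
satisfies
\begin{equation}\label{eq:axis}
d_U(z(t_0),z(t))\le C(t-t_0).
\end{equation}
We suppose that $x$ is not conical, and derive a contradiction.

\begin{proof}[Proof of Theorem \ref{thm:sector}(a)]
Let $\pi:\D\to U$ and $F$ be as in \eqref{eq:schwarz}. By \eqref{eq:axis}, the point
$z(t)$ has a lift $\zeta(t)$ with $1-|\zeta(t)|\ge ce^{-Ct}$. Define $t_n$ by
$e^{-t_n}=R_n/4$. Then $t_n=o(n)$ by Lemma \ref{lem:stable}(b).

If $|F^n(\zeta(t_n))|>1/2$, then \eqref{eq:schwarz} applies $n$ times and gives
$c\kappa^ne^{-Ct_n}\le1$. This is false for large $n$. So the points $f^n(z(t_n))$
eventually lie in the compact subset $\pi(\{|\zeta|\le1/2\})$ of $U$. But their
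distance from $x_n\in\jul$ is at most $M_n(R_n/2)$, which tends to zero by Lemma
\ref{lem:stable}(a).
\end{proof}

In a parabolic basin, an orbit may spend a long time near the parabolic point while
being expanded only polynomially. We will show that the stable radius decreases
correspondingly little during such a visit.

\begin{proof}[Proof of Theorem \ref{thm:sector}(b)]
Let $p$ be the parabolic fixed point of $U$, with $\nu$ petals. Choose a conformal
map $\psi$ from the upper half-plane $\Hp$ onto $U$ such that
$B=\psi^{-1}\circ f\circ\psi$ has its Denjoy--Wolff point at $\infty$. By tameness,
$\psi$ is continuous up to the boundary. Hence $\psi(w)\to p$ as $w\to\infty$.

\begin{claimA}
For every $K>0$ there is $c_K>0$ such that, if $w\in\Hp$, $W\ge1$ and
$|B^W(w)|\le K$, then $\im B^W(w)\ge(1+W)^{c_K}\im w$.
\end{claimA}

The map $B$ is a proper self-map of $\Hp$ of degree at least two. So
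\[
B(w)=\alpha w+\beta+\sum_i\frac{c_i}{b_i-w},
\qquad \alpha\ge1,\quad \beta,b_i\in\R,\quad c_i>0,
\]
where the sum is finite and non-empty. The attracting Fatou coordinate shows that the
hyperbolic distance between consecutive iterates tends to zero. This excludes
$\alpha>1$. It also excludes $\alpha=1$ with $\beta\neq0$, because then $|B^n(w)|$
grows linearly and $\im B^n(w)$ stays bounded. Thus $\alpha=1$ and $\beta=0$, and for
all $w\in\Hp$ we have
\[
\im B(w)\ge\Bigl(1+\frac{c}{1+|w|^2}\Bigr)\im w
\qquad\text{and}\qquad |B(w)|^2\ge|w|^2-C .
\]
The second inequality gives $|B^{W-j}(w)|^2\le K^2+Cj$ for $1\le j\le W$. Inserting
this in the first and multiplying over $j$ proves Claim 1.

\smallskip

Let $\Delta=D(p,\rho)$ be a disk so small that $f$ is univalent near
$\overline\Delta$, and that $\overline{f(\Delta)}$ lies in a Leau--Fatou flower at
$p$. Every orbit in $\jul$ that enters $\Delta\setminus\{p\}$ leaves $\Delta$ again.
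It does so through the compact set
$Y=\jul\cap\overline{f(\Delta)}\setminus\Delta$, which lies in the union of the
repelling petals. Choose $\delta<\rho/2$ so small that the closure of each disk
$D(y,3\delta)$ with $y\in Y$ lies in a repelling petal.

\begin{claimB}
If $x_n,\dots,x_{n+W-1}\in\Delta$ and $x_{n+W}\notin\Delta$, where $W\geq1$, then
\[
\log(R_n/R_{n+W})\le\varepsilon_n\log(1+W),
\]
where $\varepsilon_n\to0$ as $n\to\infty$.
\end{claimB}

Put $y=x_{n+W}\in Y$. The branch $g$ of $f^{-W}$ with $g(y)=x_n$ is the $W$-th
iterate of the local inverse of $f$ at $p$. It is univalent on $D(y,2\delta)$, and
the repelling Fatou coordinate gives $|g'(y)|\ge cW^{-1-1/\nu}\ge cW^{-2}$.

Let $s=\delta|g'(y)|/4$, and define $r$ by $M_n(r)=s$. By Koebe's theorem,
$D(x_n,s)\subset g(D(y,\delta))$. Hence $R_{n+W}\ge r$, and we may assume that
$r<R_n$. Moreover,
\[
M_{n+W}(r/2)\le M_{n+W}(R_{n+W}/2)\le\eta_n:=\sup_{k\ge n}M_k(R_k/2),
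\]
and $\eta_n\to0$ by Lemma \ref{lem:stable}(a). Pulling back by $g$ and using the
distortion theorem, we get $M_n(r/2)\le C\eta_ns$. So, on the interval
$[\log(r/2),\log r]$, the average slope of $\log M_n$ is at least
$A_n=\log_2(1/(C\eta_n))$, and $A_n\to\infty$. By convexity, its slope is at least
$A_n$ on $[\log r,\log R_n]$. For large $n$ it follows that
\[
\log\frac{R_n}{R_{n+W}}\le\log\frac{R_n}{r}\le\frac1{A_n}\log\frac\delta s
\le\frac{C}{A_n}\log(1+W).
\]
This proves Claim 2.

\smallskip

Since the orbit of $x$ does not contain $p$, there are infinitely many times
$n_1<n_2<\cdots$ at which it lies outside $\Delta$. Put $W_i=n_{i+1}-n_i$ and
$\Theta_I=\sum_{i<I}\log(1+W_i)$, so that $\Theta_I\to\infty$. We apply Lemma
\ref{lem:stable}(b) to the step from $n_i$ to $n_i+1$, and Claim 2 to the remaining
$W_i-1$ steps. This gives $\log(R_{n_i}/R_{n_{i+1}})\le o(1)\log(1+W_i)$ as
$i\to\infty$. Therefore
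\[
T_I:=\max_{i\le I}\log(2/R_{n_i})=o(\Theta_I).
\]

Let $w=\psi^{-1}(z(T_I))$. By \eqref{eq:axis}, $\im w\ge ce^{-CT_I}$. For each
$i\le I$, the point $f^{n_i}(z(T_I))$ is within $\delta$ of $x_{n_i}$, and so lies
outside $D(p,\rho/2)$. As $\psi\to p$ at infinity, we have $|B^{n_i}(w)|\le K$, with
$K$ independent of $i$ and $I$. Claim 1 now yields
\[
K\ge\im B^{n_I}(w)\ge e^{c_K\Theta_I}\im B^{n_1}(w)\ge e^{c_K\Theta_I}\im w
\ge ce^{c_K\Theta_I-CT_I}.
\]
The right-hand side tends to infinity with $I$, which is a contradiction.
\end{proof}

\section{The case of rotation domains: proof of Theorem \ref{thm:tangent}}
\label{sec:rotation}

Suppose that $\Dir(x)\subset\{v,-v\}$. Near $x$, the sectors of opening $\pi/2$
around the directions $iv$ and $-iv$ lie in Fatou components $U_+$ and $U_-$, which
may coincide. We call them the \emph{sides} of $x$.

\begin{prop}\label{prop:rotation}
Suppose that $\jul$ has a tangent at a non-conical point $x$, and that both sides of
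$x$ are rotational. Then, for all large $n$, the point $x_n$ is a cusp of $\jul$ on
the boundary of a rotation domain.
\end{prop}

\begin{proof}
If $f$ has local degree $k$ at $x$, then $\Dir(x)$ is the full preimage of
$\Dir(f(x))$ under a map $\zeta\mapsto b\zeta^k$ with $|b|=1$. So $\jul$ has a
tangent at every $x_n$, and the image of a cusp is a cusp. Since
$x_n\in\partial f^n(U_+)$, it is enough to show that some $x_n$ is a cusp.

Suppose not. Then each $\Dir(x_n)$ consists of two points. Hence $f$ is locally
injective at every $x_n$, and takes sides to sides. We replace $x$ and $f$ by
iterates; by Lemma \ref{lem:iterate}, the new point is still non-conical. In this way
we can assume that $U_+$ and $U_-$ are invariant rotation domains, and that either
the points $x_n$ are all distinct, or $f(x)=x$ and $f'(x)>0$. We place $\infty$ in
$U_+$.

Let $\psi_\pm$ be a linearizing map of $U_\pm$. It is defined on $\D$ or on a round
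annulus whose outer boundary is the unit circle, and
\[
f(\psi_\pm(\zeta))=\psi_\pm(e^{2\pi i\alpha_\pm}\zeta)
\]
with $\alpha_\pm$ irrational. Put $z_\pm(t)=x\pm ie^{-t}v$. We normalize $\psi_\pm$
so that $\zeta_\pm(t)=\psi_\pm^{-1}(z_\pm(t))$ tends to the unit circle. If
$U_+=U_-$, we can take $\psi_+=\psi_-$, since $x$ lies on only one boundary
component.

For $|\zeta|$ close to $1$, Koebe's theorem gives
$|\psi_\pm'(\zeta)|(1-|\zeta|)\asymp\dist(\psi_\pm(\zeta),\partial U_\pm)$. Also
$\dist(z_\pm(t),\partial U_\pm)\asymp e^{-t}$. Hence $\zeta_\pm(t)$ is a
quasi-geodesic ray for the hyperbolic metric of $\D$. By the Morse lemma, it lies at
bounded Hausdorff distance from a radius ending at some point $u_\pm$ of the unit
circle. By the distortion theorem, $\psi_\pm$ has non-tangential limit $x$ at
$u_\pm$, and
\begin{equation}\label{eq:radial}
|\psi_\pm((1-y)u_\pm)-x|\le Cy^{c}\qquad\text{for small }y>0 .
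\end{equation}
In particular, $\psi_\pm$ has radial limit $x_k$ at $e^{2\pi ik\alpha_\pm}u_\pm$.

\begin{claimA}
The points $x_k$ are all distinct.
\end{claimA}

Otherwise $f(x)=x$ and $f'(x)>0$. Then $f(z_+(t))$ stays at bounded hyperbolic
distance from $z_+(t)$. So $e^{2\pi i\alpha_+}\zeta_+(t)$ and $\zeta_+(t)$ have the
same limit, which is impossible.

\begin{claimB}
We have $U_+\ne U_-$.
\end{claimB}

Suppose that $U_+=U_-$, and write $\psi=\psi_\pm$. If $u_+=u_-$, then tails of
$\zeta_+$ and $\zeta_-$, together with a connecting arc, bound a Jordan domain $G$
inside a Stolz angle at this point. The image $\psi(G)\subset U_+$ is a Jordan domain
whose boundary coincides with the line $x+i\R v$ near $x$. So it contains a half-disk
on one side of this line. This contradicts $\Dir(x)=\{v,-v\}$.

If $u_+\ne u_-$, join the radii ending at these two points by an arc of a circle
$|\zeta|=s$, with $s$ close to $1$. Under $\psi$, we obtain a Jordan curve through
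$x$. Now choose $k\geq1$ with $e^{2\pi ik\alpha_+}$ very close to $1$, rotate the
picture by this factor, and decrease $s$ slightly. We obtain a Jordan curve through
$x_k\neq x$. The two curves meet in exactly one point, and they cross there. This is
impossible on the sphere, and Claim 2 is proved.

\smallskip

Let $m$ be a large integer, and consider the Jordan curves and collars
\[
\Gamma_\pm=\psi_\pm(\{|\zeta|=1-1/m\}),\qquad
E_\pm=\psi_\pm(\{1-1/m<|\zeta|<1\}).
\]
Let $A$ be the annulus between $\Gamma_+$ and $\Gamma_-$. Let $\sigma_k$ be the arc
formed by $x_k$ and the two curves
$\psi_\pm([1-1/m,1)\,e^{2\pi ik\alpha_\pm}u_\pm)$, so that $\sigma_k=f^k(\sigma_0)$.
These arcs are pairwise disjoint crosscuts of $A$ that join $\Gamma_+$ to $\Gamma_-$.
It follows that $A$ contains $E_+$ and $E_-$, and that $A$ is bounded. It also
follows that the endpoints of the $\sigma_k$ have the same cyclic order on both
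curves, up to orientation. Hence $\alpha_-\equiv\pm\alpha_+\pmod1$.

Define $\eta_m>0$ by
\[
\eta_m^2=\sum_\pm\area\psi_\pm(\{1-2/m<|\zeta|<1\}).
\]
Then $\eta_m\to0$. In the rest of the proof, constants do not depend on $m$.

\begin{claimC}
For every interval $I\subset\R/\Z$ of length $1/m$, there is $k\geq0$ such that
$k\alpha_+\in I$ and $\diam\sigma_k\le C\eta_m$.
\end{claimC}

Let $N$ be a large denominator in the continued fraction expansion of $\alpha_+$. The
points $k\alpha_+$ with $0\le k<N$ are $1/(2N)$-separated in $\R/\Z$, and so are the
points $k\alpha_-$. By equidistribution, the set
$\mathcal K=\{0\le k<N:k\alpha_+\in I\}$ has at least $N/(2m)$ elements.

Fix one of the two signs and omit it from the notation. For $0<y\le1/m$, put
\[
\xi_k(y)=(1-y)e^{2\pi ik\alpha}u,\qquad
a(y)=\area\psi(\{y/2<1-|\zeta|<3y/2\}).
\]
The disks $D(\xi_k(y),y/2)$ with $k<N$ overlap with multiplicity at most $C(1+Ny)$.
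Since $|\psi'|^2$ is subharmonic,
\[
\sum_{k<N}|\psi'(\xi_k(y))|^2\le C(1+Ny)\,\frac{a(y)}{y^2}.
\]
Let $y_N=e^{-N/m}$, and let $\ell_k$ be the length of $\psi(\xi_k([y_N,1/m]))$. Two
applications of the Cauchy--Schwarz inequality give
\begin{align*}
\frac1{\#\mathcal K}\sum_{k\in\mathcal K}\ell_k
&\le C\int_{y_N}^{1/m}\Bigl(m\Bigl(\frac1N+y\Bigr)a(y)\Bigr)^{1/2}\frac{dy}{y}\\
&\le C\Bigl(m\int_{y_N}^{1/m}\Bigl(\frac1N+y\Bigr)\frac{dy}y\Bigr)^{1/2}
\Bigl(\int_0^{1/m}a(y)\frac{dy}y\Bigr)^{1/2}\le C\eta_m .
\end{align*}
Indeed, the first bracket in the last line is at most $2$, and the second is at most
$\eta_m^2\log3$ by Fubini's theorem.

It remains to bound the middle part of $\sigma_k$, where $y\le y_N$ on either side.
By \eqref{eq:radial}, it is the image under $f^k$ of a set within distance
$Ce^{-cN/m}$ of $x$. By Lemma \ref{lem:stable}(b), $\min_{k<N}R_k=e^{-o(N)}$. So,
for large $N$, this set lies in $D(x,R_k/2)$ for every $k<N$. The middle part
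therefore has diameter at most $2M_k(R_k/2)$. By Lemma \ref{lem:stable}(a), the
average of these numbers over $\mathcal K$ tends to zero as $N\to\infty$. Thus the
average of $\diam\sigma_k$ over $\mathcal K$ is at most $C\eta_m+o(1)$, which proves
Claim 3.

\smallskip

Divide $\R/\Z$ into $m$ equal intervals, and choose a crosscut for each of them by
Claim 3. These crosscuts divide $A$ into $m$ bounded Jordan domains. Each is bounded
by two crosscuts and two arcs of $\Gamma_\pm$, and the arcs have angular length at
most $4\pi/m$. By subharmonicity, $|\psi_\pm'|\le Cm\eta_m$ on $|\zeta|=1-1/m$, so
the arcs have length at most $C\eta_m$. Hence each of the $m$ domains has diameter at
most $C\eta_m$.

Let $X$ be the boundary component of $U_+$ that corresponds to the unit circle. It is
compact and forward invariant, lies in $A$, and contains all the points $x_k$. We
have shown that every point of $A$ is within $C\eta_m$ of $X$. But the set
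$A\setminus(E_+\cup E_-)$ does not depend on $m$, so it is contained in $X$. Thus
$A=E_+\cup X\cup E_-$, and $f(A)\subset A$. By Montel's theorem, $A$ lies in the
Fatou set. This contradicts $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Suppose that $\jul$ has a tangent at $x$. By Proposition \ref{prop:blowup}(a), the
point $x$ is not conical. Both sides contain sectors at $x$. By Theorem
\ref{thm:sector}, neither side is attracting, and if one of them is parabolic, then
we are in case (a). Otherwise, we are in case (b) by Proposition
\ref{prop:rotation}.

For the last assertion, it suffices to show that $\jul$ has at most countably many
cusps. At a cusp $y$, we have $\jul\cap D(y,r)\subset\{y\}\cup(y+S)$ for some
rational $r>0$ and some sector $S$ with rational angles and opening less than $\pi$.
Two distinct cusps $y,y'$ with the same $r$ and $S$ are at distance at least $r$,
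because $y-y'$ and $y'-y$ cannot both lie in $S$. So each pair $(r,S)$ occurs only
finitely often.
\end{proof}

\subsection*{Further remarks}
Theorem \ref{thm:corner} has no analog for rotation domains, since there are Siegel
disks with smooth boundary \cite{abc}. Proposition \ref{prop:rotation} shows that,
at a non-conical point, $\jul$ cannot have a tangent with rotation domains on both
sides unless the orbit reaches a cusp. Positive opening is also needed in Theorem
\ref{thm:corner}: the basin of infinity of $z^2+1/4$ has a cusp of opening zero at
the parabolic point.

Two questions are left open. The first is whether tameness can be dropped. Apart from
simple connectivity, the proof of Theorem \ref{thm:sector}(b) uses only that the
Riemann map is continuous at the Denjoy--Wolff point. The second is whether case (b)
of Theorem \ref{thm:tangent} is empty. It is empty when the boundary components of
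all rotation domains are quasicircles, since a quasicircle has no cusps.

\end{document}
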